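# End walls cut the hysteresis between Taylor vortices and spiral vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altmeyer et al. found, at one aspect ratio, that Taylor vortices between rigid lids turn into wavy spirals by way of wavy Taylor vortices, whereas the reverse transition is carried by a propagating defect. We give a theory of both transitions for cylinders of any length. It consists of theorems on the coupled Ginzburg–Landau equations for Taylor vortices and both spirals, with real coefficients and Ekman forcing at the ends. The thresholds of the first transition converge to their periodic values as the length grows. The threshold of the second does not: the lids destroy spirals in a parameter range where they are stable under periodic conditions, and this range does not shrink with length. For variational couplings we find the threshold in closed form. With a group velocity, we prove that a single defect leaves the upstream lid and we determine its speed. The coefficients are not computed from the Navier–Stokes equations.

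## I. INTRODUCTION

The competition of Taylor vortex flow (TVF) and spirals (SPI) between counter-rotating cylinders is well understood for periodic boundary conditions (pbc) [1–3]. Both states bifurcate from circular Couette flow, and they are bistable in a range of parameters. At one edge of this range, TVF gives way to wavy Taylor vortices (wTVF), from which the flow jumps to SPI. At the other edge, SPI becomes unstable to Taylor modes. Recent small-gap analyses [4] also concern cylinders without ends.

Rigid lids force Ekman vortices, whose effect on TVF alone is treated in [5,6]. Their effect on travelling waves alone is treated in [7–9].

The competition of the two states between lids was studied by Altmeyer et al. [10], numerically and experimentally, at aspect ratio Γ = 12 and outer Reynolds number R₂ = −100. They found that:

- SPI is replaced by wavy spirals (wSPI);
- TVF reaches wSPI through wTVF, whose onset is close to the periodic one;
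- wSPI returns to TVF through a defect, which first rests near one lid and then crosses the system.

They leave open what sets the defect threshold, why the two directions differ, and whether the difference survives in longer cylinders. We know of no later work that answers these questions.

Several ideas used below are old. Fronts between patterns stop at a Maxwell point [11,12], and group velocities affect their pinning [13]. The sign of a front speed decides whether a state survives downstream of an inlet [14]. A wall that prefers one phase suppresses metastability of the other, as in wetting [15] and in spatially coupled codes [16]. The closest mathematical work is that of Affili and Zuazua [17] on eliminating one of two competing species through boundary data.

Here we determine both transitions within the amplitude equations, including the resonant coupling that produces wTVF. Section III A treats the route from TVF to wSPI, on which the influence of the lids fades with length. Section III B treats the return, on which it does not.

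## II. SYSTEM

We consider a fluid between concentric cylinders with Reynolds numbers R₁ and R₂, closed by lids at rest. Near the point where TVF and spirals bifurcate together, the deviation from Couette flow is written as

$$A\,e^{ikz}\mathbf u_0(r)+B_+e^{i(kz+\varphi-\omega t)}\mathbf u_+(r)+B_-e^{i(-kz+\varphi-\omega t)}\mathbf u_-(r)+\text{c.c.}$$

Let x ∈ [0,L] be the scaled axial coordinate, with L ∝ Γ. Adding slow axial modulation to the cubic mode-interaction equations [1,2] gives

$$
\begin{aligned}
\partial_tA&=D\partial_x^2A+\big(\mu-|A|^2-\beta|B_+|^2-\beta|B_-|^2\big)A+2\beta'\bar AB_+\bar B_-,\\
(\partial_t+s\partial_x)B_+&=\partial_x^2B_++\big(\lambda-|B_+|^2-\alpha|B_-|^2-\gamma|A|^2\big)B_++\gamma'A^2B_-,\\
(\partial_t-s\partial_x)B_-&=\partial_x^2B_-+\big(\lambda-|B_-|^2-\alpha|B_+|^2-\gamma|A|^2\big)B_-+\gamma'\bar A^2B_+ .
\end{aligned}\tag{2.1}
$$

Here μ, λ > 0 are the growth rates of TVF and spirals, s ≥ 0 is the group velocity, and D > 0. The resonant coefficients β′, γ′ ≥ 0 vanish if the two patterns have distinct wave numbers. As in [7], we take all coefficients real. This is a modelling assumption.

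The lids force the axisymmetric mode strongly [5] and do not force the spirals, so we impose

$$A=a_w>\sqrt\mu,\qquad B_\pm=0\qquad\text{at }x=0,L. \tag{2.2}$$

The size of a_w is arbitrary. We put

$$\beta_{1,2}=\beta\mp\beta',\quad\gamma_{1,2}=\gamma\mp\gamma',\quad g=\tfrac{1+\alpha}2,\quad h=\tfrac{3-\alpha}2,$$

and assume throughout that α > 1, β₁ > 0 and β₁γ₁ > 1.

Under pbc, that is, for x-independent amplitudes, SPI is stable for λ > λ_S and TVF is stable for λ < λ₁, where

$$\lambda_S=\mu/\beta\;<\;\lambda_1=\gamma_1\mu .$$

When spirals bifurcate first, raising R₁ lowers λ/μ.

Real amplitudes stay real. By a *solution* we mean one with bounded real data and 0 ≤ A = a ≤ a_w. Primes on functions denote x-derivatives.

For s = 0, the variables p, q = (B₊ ± B₋)/√2 obey

$$
\begin{aligned}
a_t&=Da''+a(\mu-a^2-\beta_1p^2-\beta_2q^2),\\
p_t&=p''+p(\lambda-\gamma_1a^2-gp^2-hq^2),\\
q_t&=q''+q(\lambda-\gamma_2a^2-hp^2-gq^2).
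\end{aligned}\tag{2.3}
$$

TVF has p = q = 0. A wTVF has a, p > 0 and q = 0, so that it contains both spirals equally. SPI is S = (0, √(λ/2), √(λ/2)). A wSPI is a steady state that is close to S except on a set whose size stays bounded as L grows.

For β′ = γ′ = 0, B₋ = 0 and B₊ = b ≥ 0, we obtain the two-mode system

$$
\begin{aligned}
a_t&=Da''+f_1,&f_1&=a(\mu-a^2-\beta b^2),\\
b_t+\sigma b'&=b''+f_2,&f_2&=b(\lambda-b^2-\gamma a^2),
\end{aligned}\tag{2.4}
$$

with σ = s. In these variables SPI is S = (0, √λ) and TVF is T = (√μ, 0).

In the general case, write (B₊,B₋) = ρn with |n| = 1. Diffusion contributes ρ″ − ρ|n′|² to ρ_t, and the drift contributes at most s|ρ′| + sρ|n′|. Since s|n′| − |n′|² ≤ s²/4 and α > 1,

$$
\begin{aligned}
a_t&\ge Da''+a(\mu-a^2-\beta_2\rho^2),\\
\rho_t&\le\rho''+s|\rho'|+\rho\,(\lambda+s^2/4-\rho^2-\gamma_1a^2),
\end{aligned}\tag{2.5}
$$

the latter where ρ > 0. In particular, solutions are bounded uniformly in L.

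We write U ≽ Ũ if U has the smaller Taylor amplitude and the larger spiral amplitudes. Three standard facts are used.

1. *Comparison* [18]. For non-negative amplitudes this order is preserved by (2.4), by (2.3) with q = 0, and by (2.3) with α ≥ 3.
2. *Gradient flows.* The limit set of a bounded orbit is connected and consists of steady states.
3. *Locality.* In an order-preserving case, suppose U ≽ Z on an interval, where the constant Z is attracted to S by the x-independent dynamics. Then, a time t₀(δ) later, U is within δ of S at distances larger than ℓ(δ) from the ends of the interval. Neither t₀ nor ℓ depends on L. This follows from comparison, Gronwall's inequality and the decay of the heat kernel.

## III. TRANSITIONS BETWEEN TVF AND wSPI

The absence of pure spirals reported in [10] holds for the Navier–Stokes equations at all parameters, for an elementary reason. Classical solutions are analytic in space in the interior [19]. If the azimuthal velocity v were helical on some open set, it would be helical everywhere, and its φ-average would not depend on z. That average vanishes on the lids, so it would vanish identically. This is incompatible with a rotating cylinder.

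The remaining results concern (2.1) and (2.2).

### A. Bifurcation from TVF to wSPI

#### 1. Thresholds

Define

$$\lambda_2=\lambda_1+\frac{2\gamma'\mu\,(g-\beta_1\gamma_1)}{\alpha-1+2\gamma'\beta_1}. \tag{3.1}$$

**Theorem 1.** *Let s = 0, γ′ > 0 and β₁γ₁ < g.*

*(a) For each L there is exactly one TVF state (a_E,0,0). It is linearly stable for λ < Λ and unstable for λ > Λ, where*

$$\Lambda=\lambda_1+\pi^2/L^2+O(L^{-3}).$$

*(b) There is no wTVF for λ ≤ Λ and exactly one for λ > Λ. Its branch emerges continuously from TVF.*

*(c) The wTVF is linearly stable for Λ < λ < λ₂, whatever L is. For each λ > λ₂ it is unstable if L is large.*

*(d) Let α ≥ 3, λ > λ₂ and δ > 0. There is an ℓ independent of L such that every solution with p, q ≥ 0, neither identically zero, eventually stays within δ of SPI on [ℓ, L−ℓ].*

*Proof of (a)–(c).* For q = 0, (2.3) is a gradient flow of

$$E_1=\int\big(\tfrac12w_1Da'^2+\tfrac12p'^2+V_1\big)dx,$$

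where w₁ = γ₁/β₁ and

$$V_1=-\tfrac12(w_1\mu a^2+\lambda p^2)+\tfrac14(w_1a^4+2\gamma_1a^2p^2+gp^4).$$

At a steady state (a,p,0) we have a > 0. Introduce the Dirichlet operators

$$
\begin{aligned}
\mathcal L_p&=-\partial_x^2+\gamma_1a^2+gp^2-\lambda,\\
\mathcal L_q&=\mathcal L_p+2\gamma'a^2-(\alpha-1)p^2 .
\end{aligned}\tag{3.2}
$$

Then 𝓛_p p = 0, and perturbations of q decouple and obey q_t = −𝓛_q q.

We use convexity in the squared amplitudes, as in [20]. Let (ã,p̃) have the same boundary values, and put ξ = ã² − a² and ζ = p̃² − p². Expanding V₁ in ξ and ζ and integrating by parts gives

$$
E_1[\tilde a,\tilde p]-E_1[a,p]=\int\Big\{\tfrac12w_1Da^2\big[(\tilde a/a)'\big]^2+\tfrac12\tilde p\,\mathcal L_p\tilde p+\tfrac14\big(w_1\xi^2+2\gamma_1\xi\zeta+g\zeta^2\big)\Big\}dx.\tag{3.3}
$$

The last quadratic form is positive definite because β₁γ₁ < g.

(a) Minimizing E₁ with p = 0 gives a_E, and (3.3) with p = p̃ = 0 shows that it is unique. The maximum principle and the concavity of a(μ−a²) give

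$$0<a_E-\sqrt\mu\le a_w\big(e^{-\kappa x}+e^{-\kappa(L-x)}\big),\qquad\kappa=\sqrt{2\mu/D}.$$

Let Λ be the lowest eigenvalue of −∂ₓ² + γ₁a_E². The lower bound on a_E gives Λ ≥ λ₁ + π²/L². The upper bound, with the trial function sin(πx/L), gives Λ ≤ λ₁ + π²/L² + O(L⁻³). Stability for λ < Λ follows from the second-order part of (3.3) and from 𝓛_q ≥ 𝓛_p > 0. For λ > Λ the operator 𝓛_p has a negative eigenvalue.

(b) We have 𝓛_p ≥ 0 at TVF if λ ≤ Λ. We also have 𝓛_p ≥ 0 at any wTVF, since p is then a positive zero mode. In either case (3.3) shows that the state is the unique non-negative minimizer of E₁. This excludes wTVF for λ ≤ Λ and gives uniqueness for λ > Λ. In the latter case TVF is not a minimizer, so the minimizer is a wTVF. Continuity follows from uniqueness and compactness.

(c) By (3.3), wTVF is linearly stable in a and p. Let (X,P) be the non-negative values of (a²,p²) that minimize V₁. They are

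$$P=\frac{\lambda-\lambda_1}{g-\beta_1\gamma_1},\qquad X=\mu-\beta_1P$$

as long as X > 0, and (0, λ/g) afterwards. The number

$$\Delta=2\gamma'X-(\alpha-1)P$$

decreases with λ and vanishes at λ₂. Thus λ₂ is the jump threshold under pbc.

Let λ < λ₂. Evaluating the steady equations at the minimum of a and at the maximum of p gives

$$\min a^2\ge\mu-\beta_1\max p^2,\qquad g\max p^2\le\lambda-\gamma_1\min a^2 .$$

Hence p² ≤ P and a² ≥ X everywhere. By (3.2), 𝓛_q ≥ Δ > 0.

Let λ > λ₂. A trial state that equals (√X, √P) on [1, L−1] shows that min E₁ ≤ L min V₁ + C. Strict convexity then bounds ∫[(a²−X)² + (p²−P)²]dx uniformly in L. Therefore

$$\int p\,\mathcal L_qp\,dx=LP\Delta+O(\sqrt L),$$

which is negative for large L. ∎

#### 2. Spatio-temporal behavior

*Proof of (d).* Now h ≤ 0 and comparison applies. By (c), choose L₀ such that the wTVF (â,p̂) on an interval of length L₀ has 𝓛_q φ = −κφ, with κ > 0, φ > 0 and max φ = 1.

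On any subinterval of length L₀, the solution lies above a solution with q = 0, p > 0 and boundary data (2.2). The latter converges to (â,p̂), because a positive p cannot decay on the unstable TVF. For large t, therefore,

$$q_t\ge q''+q\,(\lambda-\gamma_2\hat a^2-h\hat p^2-\kappa/2-gq^2).$$

This logistic inequality gives lim inf q ≥ ηφ, with η² = κ/(2g). Sliding the subinterval, we find that on [L₀, L−L₀] the solution lies asymptotically above

$$Z=(\min\hat a,\ \max\hat p,\ \eta).$$

Evaluating the equations for â, p̂ and φ at their extrema shows that Z is a lower solution of the x-independent system. Its orbit therefore increases to an equilibrium with p, q > 0.

If this equilibrium had a > 0, it would satisfy

$$a^2=\frac{\beta\lambda-\mu}{\beta\gamma-1+2\beta'\gamma'/(\alpha-1)},\qquad2q^2=\lambda-\Big(\gamma+\frac{2\gamma'}{\alpha-1}\Big)a^2 .$$

The expression for q² is affine in λ, positive at λ_S and zero at λ₂. It is thus negative for λ > λ₂, which is impossible. So Z is attracted to S. The basin of S is open, and locality completes the proof. ∎

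Theorem 1 accounts for the near coincidence of the periodic and finite wTVF onsets in [10]. It also explains why the waviness is largest at mid-height. The normalized critical mode has ∫φ′² ≤ π²/L² + O(L⁻³), so its component orthogonal to sin(πx/L) has squared norm O(1/L).

### B. Transition from wSPI to TVF

#### 1. Threshold for variational couplings

Suppose that s = 0 and γ₁/β₁ = γ₂/β₂ =: w. This always holds in the non-resonant case with s = 0. Then (2.3) is a gradient flow of

$$E=\int\big[\tfrac12wDa'^2+\tfrac12(p'^2+q'^2)+V\big]dx,$$

where, with ρ² = p² + q²,

$$V=-\tfrac12(w\mu a^2+\lambda\rho^2)+\tfrac14(wa^4+\rho^4)+\tfrac12a^2(\gamma_1p^2+\gamma_2q^2)+\tfrac{\alpha-1}8(p^2-q^2)^2 .$$

Put

$$\lambda_*=\mu\sqrt{\gamma/\beta}=\mu\sqrt w,\qquad\text{so that}\qquad\lambda_S<\lambda_*<\lambda_1 . \tag{3.4}$$

We call a state *even* if it is unchanged by x → L − x.

**Theorem 2.** *Under these assumptions the following holds for every a_w.*

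*(a) For every L, each even steady state satisfies*

$$p'(0)^2+q'(0)^2\le\tfrac12\max(\lambda^2-\lambda_*^2,\,0). \tag{3.5}$$

*(b) If λ ≤ λ\*, every even solution converges to TVF, for every L. If α ≥ 3, all solutions do.*

*(c) If λ > λ\* and L is large, the absolute minimum of E is attained at an even wSPI.*

*(d) As λ ↓ λ\*, the layers next to the lids in which such a wSPI has ρ ≤ δ widen at least like ln[1/(λ−λ\*)], uniformly in L.*

*Proof.* Put y = √w a² and m = max(λ, λ\*). Since γ₁² > w,

$$V\ge-\tfrac12m\,(y+\rho^2)+\tfrac14(y+\rho^2)^2\ge-m^2/4 .$$

TVF has V = V_T = −λ\*²/4, and SPI has V = V_S = −λ²/4. So min V = −m²/4. For λ > λ\*, the only non-negative minimizer of V is S.

(a) Write **b** = (p,q). Along a steady state, the quantity

$$H=\tfrac12wDa'^2+\tfrac12|\mathbf b'|^2-V(a,\mathbf b)$$

is constant. By evenness H = −V(a_m,**b**_m), where the subscript denotes the values at x = L/2.

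Let x₀ be the first point of (0, L/2] at which a = √μ, or x₀ = L/2 if there is none. On [0,x₀] we have a″ ≥ 0, and a′(x₀) ≤ 0. Hence a′ ≤ 0 there. The function H₀ = ½wDa′² − V(a,0) therefore obeys

$$H_0'=aa'(\gamma_1p^2+\gamma_2q^2)\le0\qquad\text{on }[0,x_0].$$

Since **b**(0) = 0, we have H = H₀(0) + ½|**b**′(0)|². Consequently

$$\tfrac12|\mathbf b'(0)|^2\le H-H_0(x_0)\le V(a(x_0),0)-V(a_m,\mathbf b_m).$$

If a(x₀) = √μ, the right side is at most V_T − min V.

Otherwise a(x₀) = a_m > √μ. The difference V(a,0) − V(a,**b**_m) is non-increasing in a > 0. So the right side is at most V_T − V(√μ,**b**_m), which is again at most V_T − min V. This proves (3.5).

(b) By (3.5), **b**(0) = **b**′(0) = 0, so **b** ≡ 0 by uniqueness for ordinary differential equations. TVF is thus the only even steady state. The gradient flow preserves evenness, so even solutions converge to it.

For α ≥ 3, any (a,|p|,|q|) lies below the even solution that starts from (0,K,K), with K large. Hence p, q → 0, and then a → a_E.

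(c) A minimizer exists and can be taken non-negative. Reflecting its half of lower energy produces another minimizer. The two solve the same differential equation and agree on half the interval, so they coincide. The minimizer is therefore even.

A trial state equal to S on [1, L−1] gives ∫(V−V_S)dx ≤ C. Outside a δ-neighborhood of S, the integrand has a positive lower bound. The set on which the minimizer leaves that neighborhood thus has measure bounded independently of L.

(d) The steady equations give |**b**″| ≤ K²|**b**|, with K independent of L and of λ near λ\*. Hence ρ(x) ≤ |**b**′(0)| sinh(Kx)/K. Now apply (3.5). ∎

The minimum in (c) is also absolute among complex amplitudes, because replacing A and B± by their moduli does not raise the energy. By (b), spirals do not survive beyond λ\* even as metastable even states. Part (d) resembles the range P₁ of [10], in which a defect rests at a distance from the lid before it starts to move.

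#### 2. Fronts

Without variational structure we use fronts of (2.4), for drift σ of either sign. Such fronts are known to exist in closely related systems [21,22]. We include a proof that covers our nonlinearity and drift.

**Lemma 1.** *Let μ/β < λ < γμ and |σ| < 2√λ. Then (2.4) has a solution Φ(x−ct) = (a,b) on ℝ with Φ(−∞) = T, Φ(+∞) = S and a′ < 0 < b′. With w = γ/β, its speed satisfies*

$$c\int(wa'^2+b'^2)\,dx=\tfrac14(w\mu^2-\lambda^2)+\sigma\int b'^2dx. \tag{3.6}$$

*Proof.* The profile equations are

$$Da''+ca'+f_1=0,\qquad b''+(c-\sigma)b'+f_2=0 .$$

Besides T and S, the equilibria are O = (0,0) and a saddle C = (a_C,b_C) with positive components. Neither of O and C lies above the other.

*Finite intervals.* Impose Φ(−N) = T and Φ(N) = S. These two constants are ordered lower and upper solutions, so a solution exists between them. By the strong maximum principle it lies strictly between them in the interior.

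We use the sliding method [23]. For two such solutions, Φ(·+τ) lies strictly above Φ̃ on their common interval when τ is close to 2N. As τ decreases to 0, contact is impossible at the ends. It is impossible in the interior by the strong maximum principle. So the solution is monotone and unique, and hence continuous in c.

Fix θ ∈ (a_C, √μ).

- For c = 2√(Dμ), the function a·exp(x√(μ/D)) is convex and vanishes at N. So a(0) < θ for large N.
- For c = σ − 2√λ < 0, the function b·exp(−x√λ) is convex and vanishes at −N. So b is exponentially small on [0, N/2]. If a(0) ≤ θ, then Da″ ≤ −½(μ−θ²)a on that interval, which no positive function satisfies when N is large. So a(0) > θ.

Thus a(0) = θ for some c_N between these two values.

*The limit.* Along a subsequence we obtain a speed c and a monotone profile Φ on ℝ with a(0) = θ. Its left limit is T. Suppose that its right limit Q is O or C.

Center the finite-interval solutions instead at the point where b takes a fixed value in (b_C, √λ). This point tends to +∞. In the limit we get a non-constant monotone profile on (−∞,0]. Its left limit lies above Q and is not S, so it equals Q. Hence one monotone profile enters Q and another leaves it, with the same c.

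Each of them yields an exponential solution of the linearization at Q. To see this, put Y = (Φ−Q, Φ′). The normalized shifts Y(·+xₙ)/|Y(xₙ)|, with xₙ → ±∞ as appropriate, converge to a non-zero solution of the linear system with the same sign pattern. Such solutions form a closed, convex, pointed cone that is invariant under translation. By Brouwer's theorem it contains an exponential. We obtain exponents ν₁ ≤ 0 for the entering profile and ν₂ ≥ 0 for the leaving one.

If Q = O, the entering profile has b ≡ 0. So Dν₁² + cν₁ + μ = 0, which forces c > 0. The leaving profile has a ≡ 0. So ν₂² + (c−σ)ν₂ + λ = 0, which forces c ≤ σ − 2√λ < 0. This is a contradiction.

If Q = C, let J be the Jacobian in the variables (−a,b). Its off-diagonal entries are positive. Let χ(ν) be the largest eigenvalue of

$$J+\mathrm{diag}\big(D\nu^2+c\nu,\ \nu^2+(c-\sigma)\nu\big).$$

After symmetrization, the Rayleigh formula shows that χ is convex. Both exponentials have eigenvectors of one sign, so χ(ν₁) = χ(ν₂) = 0. Hence χ(0) ≤ 0. This contradicts det J = 4a_C²b_C²(1−βγ) < 0.

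So Φ(+∞) = S. The strong maximum principle applied to Φ′ gives strict monotonicity. Multiplying the profile equations by wa′ and b′, adding and integrating gives (3.6). ∎

The next lemma adapts the construction of Fife and McLeod [24].

**Lemma 2.** *Given ε > 0, for all small δ > 0 there are monotone profiles Ψ_low and Ψ_up, constant outside a bounded interval, with the following properties.*

- *Ψ_low joins (√μ+δ, 0) to (δ, √λ−δ). It is a lower solution of (2.4) when moved at any speed ≥ c+ε.*
- *Ψ_up joins (√μ−δ, δ) to (0, √λ+δ). It is an upper solution when moved at any speed ≤ c−ε.*

*Proof.* With Φ = (a,b), take Ψ = (a+δ, max(b−δ,0)), moving at speed c+ε. It is a lower solution if

$$\varepsilon|a'|+f_1(\Phi)-f_1(\Psi)\ge0,\qquad\varepsilon b'+f_2(\Psi)-f_2(\Phi)\ge0,$$

the second inequality being needed only where b > δ.

At T and at S the Jacobian of (f₁,f₂) is diagonal with negative entries. Outside a fixed bounded interval, both differences of f are therefore at least κδ, for some κ > 0. Inside that interval they are O(δ), while ε|a′| and εb′ have positive lower bounds. So both inequalities hold with a positive margin when δ is small.

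The margin survives if we cut off the far tails of Φ monotonically, since this is a C²-small change. Larger speeds are allowed by monotonicity. For Ψ_up, use (max(a−δ,0), b+δ) in the same way. ∎

A lower solution that starts below an upper solution stays below it. Applied to the profiles of Lemma 2, this shows that the speed c = c(σ) is unique. Moreover, an increasing upper solution for drift −s is also one for drift +s. Therefore

$$c_-:=c(-s)\ \le\ c_+:=c(s).$$

These are the speeds at which TVF advances against and along the group velocity.

#### 3. General real couplings

We now admit drift, resonance and both spirals together, with no variational structure and no symmetry of the data.

**Theorem 3.** *Suppose that*

$$\lambda>\lambda_S\qquad\text{and}\qquad(\sqrt\lambda+2s)^2<\mu\sqrt{\gamma_1/\beta_2}. \tag{3.7}$$

*Then every solution of (2.1), (2.2) converges to TVF, for every L and a_w, although SPI is stable under pbc.*

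The range (3.7) is non-empty for small s, because β²γ₁/β₂ ≥ β₁γ₁ > 1.

*Proof.* Apply Lemma 1 with (β,γ,λ,σ) replaced by (β₂, γ₁, λ̃, −s), where λ̃ = λ + s²/4. Its hypotheses follow from (3.7). Now w = γ₁/β₂.

We claim that c > 0. Suppose that c ≤ 0, and put I = ∫b′²dx and M = max b′, so that I ≤ M√λ̃. Multiply the profile equation for b by b′ and integrate from the point where b′ = M to +∞. Since f₂ ≤ b(λ̃−b²),

$$\tfrac12M^2\le sI+\tfrac14\tilde\lambda^2 .$$

Hence M ≤ 2s√λ̃ + λ̃/√2. By (3.6),

$$w\mu^2\le\tilde\lambda^2+4sI\le\tilde\lambda\big(\sqrt{\tilde\lambda}+3s\big)^2\le(\sqrt\lambda+2s)^4 .$$

The last step uses √λ̃ ≤ √λ + s/2. This contradicts (3.7), so c > 0.

By (2.5), ρ ≤ √λ̃ + δ after a finite time. At that time, place Ψ_up with its non-constant part to the left of x = 0, and move it at speed c/2. Its second component is positive and increasing, so it is an upper solution for (2.5). It also lies above the boundary data (a_w,0).

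Once it has crossed [0,L], we have a ≥ √μ − δ and ρ ≤ δ everywhere. For small δ this constant state is attracted to T, and its x-independent orbit is again an upper solution. Hence ρ → 0 uniformly, and then a → a_E. ∎

For β′ = γ′ = 0 the proof also covers complex B± with arbitrary nonlinear frequency shifts in the two spiral equations, since these do not alter (2.5).

#### 4. Spatio-temporal behavior

For a spiral of one handedness in the non-resonant case, the front speeds give a sharp criterion and describe the transient.

We call data *spiral-like* if (a,b) ≽ Z on [ℓ₀, L−ℓ₀], where Z is a constant attracted to S. Here Z, ℓ₀ and the bound on the data are fixed as L varies.

**Theorem 4.** *Consider (2.4) with (2.2), for μ/β < λ < γμ and 0 ≤ s < 2√λ. Given ε, δ > 0, there are ℓ and t₀, independent of L, such that the following holds.*

*(a) If c₊ > 0, every solution converges to TVF.*

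*(b) If c₊ < 0, spiral-like data satisfy a ≤ δ and b ≥ √λ − δ on [ℓ, L−ℓ] for all t ≥ t₀. For L > 2ℓ there is a steady wSPI with the same bounds.*

*(c) If c₋ < 0 < c₊, spiral-like data satisfy, for t ≥ t₀,*

$$
\begin{aligned}
a\ge\sqrt\mu-\delta,\quad b\le\delta&\qquad\text{for }x\le(c_+-\varepsilon)t-\ell,\\
a\le\delta,\quad b\ge\sqrt\lambda-\delta&\qquad\text{for }(c_++\varepsilon)t+\ell\le x\le L-\ell .
\end{aligned}
$$

*Proof.* We may take ε and δ small. Part (a) and the first line of (c) follow by moving Ψ_up across the system at speed c₊ − ε, as in Theorem 3.

For the other bounds, locality gives (a,b) ≽ (δ, √λ−δ) on some [ℓ₁, L−ℓ₁] at a time t₀. We build a lower solution from left to right, in four pieces.

1. On [0,ℓ₁], take (a_w, 0).
2. Next take b = 0, and let a decrease from a_w along Da″ = a(a²−μ), arriving at √μ + δ with zero slope. This takes a finite distance. The corner of a at ℓ₁ is concave, as a lower solution requires.
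3. Continue with Ψ_low for drift +s. Keep it at rest in case (b), and move it at speed c₊ + ε in case (c).
4. At the right lid, use the mirror image of pieces 1–3, built for drift −s. It can be kept at rest, because c₋ < 0 in both cases.

The two halves join through their common constant value (δ, √λ−δ). The result lies below the solution at t₀. It remains a lower solution until the moving part reaches the right-hand layer, and by then the interval in (c) is empty. This proves the bounds.

In case (b), the solution that starts from S decreases in time and stays above this lower solution. Its limit is the required steady state. ∎

The wSPI in (b) is linearly stable to the opposite spiral. Indeed, b·e^{−sx/2} is a positive zero mode of

$$\partial_x^2+\lambda-s^2/4-b^2-\gamma a^2 .$$

The operator governing B₋e^{sx/2} is the same with αb² in place of b², so its spectrum is negative.

By (3.6), c₊ > 0 whenever λ < λ\*. At λ = λ\* and s > 0, the same identity gives c₋ < 0 < c₊, so case (c) occurs. A single defect then leaves the upstream lid and sweeps the spiral out at speed c₊, while the downstream end stays pinned. This is the scenario of range P₂ in [10], if their phase-generating lid is the upstream one.

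## IV. SUMMARY

We have derived both transitions of [10] from the amplitude equations and found how they depend on the length. For s = 0, under the hypotheses of Theorems 1 and 2, the thresholds are as follows.

| Transition | pbc | Rigid lids, L → ∞ |
|---|---|---|
| TVF → wTVF | λ₁ | λ₁ + π²/L² + O(L⁻³) |
| Jump from wTVF to spirals | λ₂ | λ₂ |
| Spirals → TVF | μ/β | μ√(γ/β) |

The hypotheses are compatible. For α = 3, β = γ = 3/2 and β′ = γ′ = 1/4, the thresholds λ_S, λ\*, λ₁ and λ₂ are 2μ/3, μ, 5μ/4 and 4μ/3.

The two directions differ because each lid holds a permanent nucleus of TVF and none of SPI. TVF must therefore become linearly unstable before it is replaced, while spirals are removed as soon as a front can advance. In the non-resonant case without drift, λ\* = √(λ_Sλ₁). The lids then remove exactly half of the bistable range on a logarithmic scale, however far apart they are.

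The theory makes three testable predictions. The return threshold does not approach the periodic one as Γ grows. Its limit does not depend on the strength of the Ekman forcing. The duration of the defect transient grows linearly with Γ.

These results have limits. They are proved for (2.1) with real coefficients, not for the Navier–Stokes equations, and they give no Reynolds numbers for the apparatus of [10]. The end state of the jump is established only for α ≥ 3. With drift and resonance together we have the bound of Theorem 3 but no sharp threshold. Wave number selection and the primary bifurcation at μ < 0 are not treated.
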